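# Optimal observability of the arrival time distribution using a spin-echo rotator as a quantum clock

Claude

*Autonomous unpublished manuscript*

**Abstract.** A spin-rotator (SR) whose field is brought to zero through a long compensated fringe is analysed using the Pauli equation. For every right-moving wave packet and every field strength, its Stern-Gerlach signal tends to the Fourier transform of Kijowski's arrival time distribution. The cumulative probabilities so obtained differ from those of the probability current, and from those of Bohmian first arrivals, by at most $\delta_0=[(5\sqrt5-11)/8]^{1/2}=0.15014\ldots$ It is proved that *no* quantum clock has a smaller worst-case error. This remains true if the clock need work only during an arbitrarily short interval, and only for states whose current is always positive. For the normalised modulus of the current, with backflow allowed, the least worst-case error is $1/2$.

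---

**Introduction.**—Quantum mechanics offers several candidates for the distribution of arrival times; see Ref. [1] for a review. Prominent among them are Kijowski's distribution [2], the probability current, its normalised modulus, and the distribution of first arrivals of Bohmian trajectories [3].

Pan, Ali and Home [4] proposed to test such candidates with a SR. A neutral spin-1/2 particle precesses at the frequency $2\omega=2\mu B/\hbar$ until it leaves the field. A Stern-Gerlach (SG) device oriented at the angle $\theta$ should then find

$$P_+(\theta)-P_-(\theta)=\int\Pi(t)\cos(\theta-2\omega t)\,dt, \tag{1}$$

where $\Pi$ is the arrival time distribution. They assumed this relation for a narrow Gaussian packet with negligible Zeeman energy, and took $\Pi$ to be the normalised modulus of the current, including its spin term. Two questions remain. Does a SR obey Eq. (1) for general packets and fields, and with *which* $\Pi$? And *how accurately* can the distributions based on the current be observed, with this or any other clock?

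On the first question, Aharonov et al. [5] found that a fast clock with an abrupt edge reflects the particle, while a gradual edge distorts the reading. Yearsley et al. [6] obtained approximately a smeared current at weak coupling, and the kinetic energy density at strong coupling. Corrections to the Larmor formula for a SR were calculated in Ref. [7]. Kijowski's distribution has been recovered from a fluorescence model after an operator normalisation [8].

On the second question, the closest result is that of Vona, Hinrichs and Dürr [9]. They proved that no positive operator valued measure (POVM) reproduces the current on all states for which it is positive. Their error estimate concerns the density at a single instant, and so does not bound the error in a probability. Goldstein, Tumulka and Zanghì [10] obtained a lower bound for a particular waveguide, using spin states most of which violate current positivity. The maximal backflow, about $0.04$ [11], implies an error of about $0.02$ for the signed current, but says nothing about states without backflow. Recently Marchewka [12] showed that Kijowski's kernel is, entry by entry, the nearest positive kernel with the same diagonal as the current. None of these works determines the least attainable error.

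In this paper both questions are answered. We first describe a SR with a compensated edge and derive Eq. (1) for it. Next we evaluate its error exactly, and prove that no clock does better. The modulus of the current is then treated. This is followed by extensions to localised preparations and to the Dirac current, and by a few estimates in closed form.

**The setup.**—We put $\hbar=2m=1$ and take the arrival point to be $x=0$. A free right-moving packet is specified by a normalised energy amplitude $f\in L^2(0,\infty)$:

$$\psi(x,t)=\int_0^\infty\frac{dE}{\sqrt{4\pi k}}\,f(E)\,e^{ikx-iEt},\qquad k=\sqrt E. \tag{2}$$

We call the state *smooth* if $f\in C_c^\infty(0,\infty)$. Such states are dense. Define

$$u_\alpha(t)=\int_0^\infty\frac{dE}{\sqrt{2\pi}}\,E^\alpha f(E)e^{-iEt},\qquad \mathcal J=u_{-1/4}^*\,u_{1/4}. \tag{3}$$

The Schrödinger current at the origin is $J=\mathrm{Re}\,\mathcal J$, and Kijowski's distribution is $\Pi_K=|u_0|^2$. We compare the cumulative quantities

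$$F_K(t)=\int_{-\infty}^t\Pi_K\,dt',\qquad F_J(t)=\int_0^\infty|\psi(x,t)|^2dx,\qquad F_B(t)=\sup_{t'\le t}F_J(t'). \tag{4}$$

Here $F_J(-\infty)=0$, $F_J(\infty)=1$, and $dF_J/dt=J$ when $\langle E^2\rangle<\infty$. Since Bohmian trajectories do not cross in one dimension, $F_B(t)$ is the probability of a first arrival by the time $t$ [3]. All three quantities are continuous in $t$. Each changes by at most $2\|f_1-f_2\|$ when $f_1$ is replaced by $f_2$.

Let $\mathcal C$ be the class of states with $\langle E^2\rangle<\infty$ and $J(t)>0$ for *all* $t$. On $\mathcal C$ the current $J$, its normalised modulus and the Bohmian distribution coincide.

By a *clock* we mean any nondecreasing family of operators $0\le G(t)\le1$, where $F_G(t)=\langle f|G(t)|f\rangle$ is the probability of a reading not later than $t$. Every POVM for time gives such a family. Neither covariance nor perfect efficiency is assumed.

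This definition includes any SR which obeys Eq. (1), for all $\omega$ and all states, with a probability distribution $\Pi$ independent of $\omega$. Indeed, the SG probabilities are quadratic forms in $f$. By uniqueness of the Fourier transform, so are the cumulative probabilities of $\Pi$, and these forms define $G(t)$.

Our SR has the Pauli Hamiltonian

$$H=-\partial_x^2+\omega\,b(x/L)\,\sigma_z,\qquad\omega>0. \tag{5}$$

The profile $b(X)$ is twice continuously differentiable, with $|b|\le1$, $b=1$ for $X\le0$, and $b=0$ for $X\ge1$. In the fringe $0<x<L$ we require opposite values of the field to occupy equal lengths:

$$\int_0^1\Phi(b(X))\,dX=0\quad\text{for every odd continuous }\Phi. \tag{6}$$

For example, let $\beta$ decrease from 1 to 0 on $[0,1]$, with its first two derivatives vanishing at both ends. Take $b=\beta(2X)$ on $[0,\frac12]$ and $b=-\beta(|4X-3|)$ on $[\frac12,1]$.

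The use of a reversed field to cancel a phase is Mezei's spin-echo idea [13]. A classical spin carried uniformly through the fringe acquires no net angle there, so the device records the time of arrival at $x=0$. At $t=0$ the state is $\psi(x,0)\otimes(|\!\uparrow\rangle+|\!\downarrow\rangle)/\sqrt2$. Thereafter it evolves under Eq. (5), and no criterion for the start of the interaction is needed.

**Testability of $\Pi(t)$ using the Stern-Gerlach device.**—Let $P_\pm(\theta)$ be the probabilities, per prepared particle, of emerging to the right and giving the two SG outcomes. We show that *for every right-moving state, every $\omega$ and every profile as above,*

$$\lim_{L\to\infty}\,[P_+(\theta)-P_-(\theta)]=\int\Pi_K(t)\cos(\theta-2\omega t)\,dt. \tag{7}$$

The spin components evolve under $H_\pm=-\partial_x^2\pm\omega b(x/L)$. Let $Z_\pm\psi$ be the asymptotic free packets which emerge to the right. The maps $Z_\pm$ are contractions. The SG eigenstates are $(|\!\uparrow\rangle\pm e^{i\theta}|\!\downarrow\rangle)/\sqrt2$, so

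$$P_+-P_-=\mathrm{Re}\,(e^{-i\theta}C_L),\qquad C_L=\langle Z_+\psi|Z_-\psi\rangle. \tag{8}$$

We use the following standard facts about scattering by a step [14]. At total energy $\mathcal E=E\pm\omega$, consider the stationary solution with incident wave $(2k)^{-1/2}e^{ikx}$. For $\mathcal E>0$ it equals $T_\pm(\mathcal E)(2p)^{-1/2}e^{ip(x-L)}$ beyond the fringe, where $p=\sqrt{\mathcal E}$ and $|T_\pm|\le1$. The state

$$W_\pm\psi=\lim_{t\to-\infty}e^{iH_\pm t}e^{\mp i\omega t}\psi(\cdot,t)$$

has an emerging packet with energy amplitude $T_\pm(\mathcal E)e^{-ipL}f(\mathcal E\mp\omega)$.

Suppose first that the state is smooth. Differentiating the expression under the limit and integrating back gives

$$\|W_\pm\psi-\psi\|\le\epsilon_L\equiv\frac{\omega\max|b'|}{L}\int_{-\infty}^0dt\left[\int_0^\infty x^2|\psi(x,t)|^2dx\right]^{1/2}. \tag{9}$$

The integral is finite. For $x>0>t$ the phase in Eq. (2) has $k$-derivative $x+2k|t|$, so $\psi$ decreases faster than any power of $x+|t|$. Hence, with an error at most $2\epsilon_L$, the quantity $C_L$ equals

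$$\int_0^\infty f^*(E)f(E+2\omega)\,T_+^*(E+\omega)T_-(E+\omega)\,dE. \tag{10}$$

Only total energies *above the top of both potentials* occur here, however strong the field is. The local wave numbers $K_\pm(x)=[E+\omega\mp\omega b(x/L)]^{1/2}$ are therefore real and at least $\sqrt E$.

Dropping the subscript, write the stationary solution as $(2K)^{-1/2}w(\xi)$ with $\xi=\int_0^xK\,dx'$. Then $d^2w/d\xi^2+w=Qw$, where $Q=-K^{-3/2}\partial_x^2K^{-1/2}$. Carrying out the differentiation gives

$$\int|Q|\,d\xi\le\eta(E)\equiv\frac1L\int_0^1\left[\frac{\omega|b''|}{4E^{3/2}}+\frac{5\omega^2b'^2}{16E^{5/2}}\right]dX. \tag{11}$$

The scattering boundary conditions give

$$w(\xi)=e^{i\xi}+\frac1{2i}\int e^{i|\xi-\xi'|}Q(\xi')w(\xi')\,d\xi'.$$

For $\eta\le1$ it follows that $\sup|w-e^{i\xi}|\le\eta/(2-\eta)\le\eta$. Evaluating this beyond the fringe,

$$|T_\pm e^{-i\Theta_\pm}-1|\le\eta,\qquad\Theta_\pm=\int_0^LK_\pm\,dx. \tag{12}$$

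The two phases grow with $L$. But $K_+-K_-$ is an odd function of $b$, so Eq. (6) gives $\Theta_+=\Theta_-$ *exactly, at every energy*. Thus $|T_+^*T_--1|\le2\eta$, an inequality which is trivial for $\eta>1$.

Since $\int f^*(E)f(E+2\omega)\,dE=\int\Pi_Ke^{2i\omega t}dt$, we obtain

$$\left|C_L-\int\Pi_K\,e^{2i\omega t}dt\right|\le2\epsilon_L+2\int_0^\infty\eta(E)\,|f(E)f(E+2\omega)|\,dE. \tag{13}$$

The right side is proportional to $1/L$. Both terms on the left are quadratic forms of norm at most one, so the convergence extends from smooth states to all states. This proves Eq. (7). By varying $B$, with $\theta=0$ and $\pi/2$, one obtains the whole Fourier transform of $\Pi_K$.

**The evaluation of the error of the SR.**—Put $g(y)=e^{y/2}f(e^y)$ and introduce the unitary Mellin transform

$$\tilde f(s)=\int\frac{dy}{\sqrt{2\pi}}\,e^{isy}g(y),\qquad f(E)=\int\frac{ds}{\sqrt{2\pi}}\,E^{-1/2-is}\tilde f(s). \tag{14}$$

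Let $\tilde f\in C_c^\infty$. Insert a factor $e^{-\epsilon E}$ in $u_0$, integrate over $E$, and let $\epsilon\to0$. For $t<0$ this gives

$$u_0(t)=\frac1{2\pi}\int\tilde f(s)\,\Gamma(\tfrac12-is)\,e^{i\pi/4+\pi s/2}\,|t|^{-1/2+is}\,ds.$$

Unitarity and the identity $|\Gamma(\frac12-is)|^2=\pi/\cosh\pi s$ now yield

$$F_K(0)=\tfrac12\int(1+\tanh\pi s)\,|\tilde f(s)|^2ds, \tag{15}$$

which extends to all states by continuity. This is the known diagonalisation of the arrow of time operator [15].

The same calculation applies to the momentum amplitude $\sqrt{2k}f(k^2)$, with $-x$ in place of $t$. Its Mellin transform is $\tilde f(s/2)/\sqrt2$. Therefore

$$F_J(0)=\tfrac12\int(1+\tanh2\pi s)\,|\tilde f(s)|^2ds. \tag{16}$$

With $Y=\tanh\pi s$, the two multipliers differ by $Y(1-Y^2)/[2(1+Y^2)]$. The modulus of this expression is largest when $Y^4+4Y^2=1$, that is, when $Y^2=\sqrt5-2$. Hence

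$$\delta_0\equiv\tfrac12\max_s|\tanh2\pi s-\tanh\pi s|=\sqrt{\frac{5\sqrt5-11}{8}}. \tag{17}$$

Replacing $f$ by $e^{-iEt}f$ gives $|F_J(t)-F_K(t)|\le\delta_0$ at every time. Since $F_K$ is nondecreasing, the bound survives taking the supremum over earlier times. Thus *for every right-moving state and every $t$,*

$$|F_K(t)-F_J(t)|\le\delta_0,\qquad|F_K(t)-F_B(t)|\le\delta_0. \tag{18}$$

**The least error of an arbitrary clock.**—We now come to the central result. *For any time interval $I$ of nonzero length,*

$$\min_G\ \sup_{f\in\mathcal C}\ \sup_{t\in I}\,|F_G(t)-F_J(t)|=\delta_0. \tag{19}$$

*The minimum is the same if all right-moving states are admitted, with either $F_J$ or $F_B$ as the target. In each case it is attained by the limiting SR of Eq. (7).*

In view of Eq. (18), it suffices to take a clock whose error on $\mathcal C$ and $I$ is at most $\delta$, and to prove that $\delta\ge\delta_0$. There are three steps.

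*(i) Averaging.* We use the method of averaging over a symmetry group, familiar from quantum estimation theory [16]. Let

$$(U_tf)(E)=e^{-iEt}f(E),\qquad(D_vf)(E)=e^{v/2}f(e^vE),$$

so that $U_tD_v=D_vU_{e^{-v}t}$. These operators translate and rescale the time argument of $F_J$, and so they preserve $\mathcal C$. We may therefore suppose that $I\supset[-1,1]$. Define

$$A_0=\frac12\int_{-1}^1U_tG(t)U_t^\dagger\,dt,\qquad A_n=\frac1n\int_0^nD_vA_0D_v^\dagger\,dv. \tag{20}$$

Each of these operators lies between 0 and 1. Its expectation value in any state of $\mathcal C$ is within $\delta$ of $F_J(0)$, because this is true of the integrands.

For $0\le\tau\le2$, the monotonicity of $G$ gives

$$U_\tau^\dagger A_0U_\tau=\frac12\int_{-1-\tau}^{1-\tau}U_tG(t+\tau)U_t^\dagger\,dt\ \ge\ \frac12\int_{-1}^{1-\tau}U_tG(t)U_t^\dagger\,dt\ \ge\ A_0-\frac\tau2 .$$

The resulting inequality is trivial for $\tau>2$. Using it with $e^{-v}\tau$ in place of $\tau$, we find $U_\tau^\dagger A_nU_\tau\ge A_n-\tau/(2n)$. Also $\|D_vA_nD_v^\dagger-A_n\|\le2|v|/n$.

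A subsequence of the bounded sequence $A_n$ converges weakly to an operator $0\le A\le1$. This operator commutes with every $D_v$ and satisfies

$$U_\tau^\dagger AU_\tau\ge A\quad(\tau\ge0),\qquad|\langle f|A|f\rangle-F_J(0)|\le\delta\quad(f\in\mathcal C). \tag{21}$$

Since $D_v$ multiplies $\tilde f(s)$ by $e^{-isv}$, the operator $A$ multiplies $\tilde f(s)$ by some function $0\le a(s)\le1$.

*(ii) The function $a$ cannot rise steeply.* This step is a variant of the relation between positive commutators and the hyperbolic tangent studied by Kato [17].

Write $\hat a(y)=\int a(s)e^{-isy}ds$, in the sense of distributions. Then $A$ acts on $g$ by convolution with $\hat a/2\pi$. Differentiating the first relation of Eq. (21) at $\tau=0$ gives, for $g\in C_c^\infty$,

$$\iint g^*(y)\,i(e^y-e^{y'})\,\hat a(y-y')\,g(y')\,dy\,dy'\ge0.$$

Now $e^y-e^{y'}=2e^{(y+y')/2}\sinh[(y-y')/2]$, and $e^{y/2}g(y)$ is an arbitrary test function. Hence $2i\sinh(y/2)\,\hat a(y)$ is a distribution of positive type. By the Bochner-Schwartz theorem [18], any such distribution is the Fourier transform $\hat\lambda$ of a positive measure $\lambda$ of at most polynomial growth.

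The function $q(s)=\frac\pi2\,\mathrm{sech}^2\pi s$ has unit integral, and $\hat q(y)=y/[2\sinh(y/2)]$. Therefore $iy\hat a=\hat q\hat\lambda$, that is,

$$a'(s)=\int q(s-s')\,\lambda(ds'). \tag{22}$$

Thus $a$ may be taken smooth. Because $0\le a\le1$, the total mass of $\lambda$ is at most one. Since $q$ is even and decreases with $|s|$, its integral over an interval of given length is largest when the interval is centred at zero. It follows that, for $r>0$,

$$a(r)-a(-r)\le\int_{-r}^rq(s)\,ds=\tanh\pi r. \tag{23}$$

*(iii) States without backflow detect every value of $a$.* For $\nu>0$ and real $r$, consider

$$f_{\nu,r}(E)=N\,E^{\nu-1/2-ir}e^{-E},\qquad N^2=4^\nu/\Gamma(2\nu). \tag{24}$$

These states have finite $\langle E^2\rangle$, and

$$u_\alpha(t)=\frac N{\sqrt{2\pi}}\,\Gamma(\nu+\tfrac12+\alpha-ir)\,(1+it)^{-\nu-1/2-\alpha+ir}. \tag{25}$$

Hence $\mathcal J$ never vanishes, and its phase is

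$$\arg\mathcal J(t)=\gamma_\nu-\tfrac12\arctan t,\qquad\gamma_\nu=\arg\frac{\Gamma(\nu+\frac34-ir)}{\Gamma(\nu+\frac14-ir)}. \tag{26}$$

The reflection formula gives

$$\Gamma(\tfrac34-ir)\,\Gamma(\tfrac14+ir)=\frac{\sqrt2\,\pi}{\cosh\pi r+i\sinh\pi r}.$$

Thus $\gamma_0=-\arctan(\tanh\pi r)$, which lies strictly between $-\pi/4$ and $\pi/4$. For fixed $r$, the same holds for $\gamma_\nu$ when $\nu$ is small. Then $|\arg\mathcal J|<\pi/2$ *at all times*, so that $f_{\nu,r}\in\mathcal C$.

Further, direct integration gives

$$\int e^{-isv}|\tilde f_{\nu,r}(s)|^2ds=\langle f_{\nu,r}|D_vf_{\nu,r}\rangle=e^{-irv}\,[\cosh(v/2)]^{-2\nu}. \tag{27}$$

As $\nu\to0$, the probability density $|\tilde f_{\nu,r}|^2$ therefore concentrates at $s=r$. Equations (16) and (21) give

$$|a(r)-\tfrac12(1+\tanh2\pi r)|\le\delta$$

for every real $r$. Using this at $\pm r$, together with Eq. (23), we obtain

$$2\delta\ge\tanh2\pi r-\tanh\pi r\qquad(r>0).$$

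Maximising over $r$ gives $\delta\ge\delta_0$. This completes the proof of Eq. (19).

**The modulus of the current.**—The postulate of Ref. [4] is $\Pi_M=|\mathbf J|/\int|\mathbf J|\,dt$. Here $\mathbf J$ includes the term $\nabla|\psi|^2\times\mathbf s/m$, with $\mathbf s$ the mean spin. This term is transverse, and its magnitude is at most $|\partial_x|\psi|^2|=|\mathrm{Im}\,\mathcal J|$. With or without it,

$$|\mathrm{Re}\,\mathcal J|\le|\mathbf J|\le|\mathcal J|. \tag{28}$$

We show that *a change of any smooth state, arbitrarily small in norm, can move as large a fraction of $\Pi_M$ as desired into any prescribed interval $\Delta$.* We add a weak fast component, a device used in the study of backflow [19].

Take $h\in C_c^\infty(\mathbb R)$ and $f_n(E)=f(E)+n^{-1/8}h(E-n)$. Then $f_n\to f$, and normalising $f_n$ does not affect $\Pi_M$. Let $\check h(t)=(2\pi)^{-1/2}\int h(E)e^{-iEt}dE$. The change in $u_\alpha$ is $n^{\alpha-1/8}e^{-int}[\check h+o(1)]$, with the remainder measured in $L^2$. By the Schwarz inequality,

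$$n^{-1/8}\mathcal J_n-e^{-int}\,u_{-1/4}^*\check h\to0\quad\text{in }L^1.$$

For integrable $R$ one has $\int|\mathrm{Re}(e^{-int}R)|\,dt\to\frac2\pi\int|R|\,dt$, as is seen by approximating $R$ with step functions. Equation (28) therefore gives

$$\limsup_{n\to\infty}\int_{t\notin\Delta}\Pi_{M,n}\,dt\ \le\ \frac\pi2\,\frac{\int_{t\notin\Delta}|u_{-1/4}\check h|\,dt}{\int|u_{-1/4}\check h|\,dt}. \tag{29}$$

The function $u_{-1/4}$ is analytic and nonzero, so its restriction to $\Delta$ is nonzero. The functions $\check h$ are dense in $L^2$. Choosing $\check h$ close to that restriction makes the right side as small as we please.

At any fixed $t$, the cumulative probability of $\Pi_M$ thus comes arbitrarily close to both 0 and 1 near every smooth state. But $F_G(t)$ is continuous in the state. Hence *every clock has worst-case error at least $1/2$ for $\Pi_M$.* A coin toss, $G=1/2$, already achieves this. The argument is unchanged if $\Pi_M$ is normalised over $t>0$ only, as in Ref. [4].

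**Localised preparations and the Dirac current.**—Suppose now that the particle is confined to $x<0$ at $t=0$, with no restriction on its momentum, and that arrivals are counted for $t>0$. We use a correspondence known from the backflow problem [20]. Let $\psi^\sharp$ be the right-moving state with momentum amplitude $\sqrt2\,\psi(-2k,0)$. The map $\psi\mapsto\psi^\sharp$ is unitary, and the free propagator gives

$$\psi(x,t)=(it)^{-1/2}e^{ix^2/4t}\,\psi^\sharp(x/t,-1/t). \tag{30}$$

Thus $F_J(t)=F_J^\sharp(-1/t)$. Since $-1/t$ is increasing, the correspondence preserves clocks, first arrivals and positivity of the current. *The least error is again $\delta_0$*, on any interval of positive times, with or without the restriction to positive currents. For this preparation an optimal clock is the one with distribution $F_K^\sharp(-1/t)$.

For the Dirac current we need another form of the error. For a smooth right-moving state, integrating $J-\Pi_K$ over negative times gives

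$$F_J(0)-F_K(0)=\frac1{2\pi i}\iint f^*(E)f(E')\,\frac{(\sqrt z-\sqrt{z'})^2}{2\sqrt{zz'}\,(E-E')}\,dE\,dE', \tag{31}$$

with $z=\sqrt E$ and $z'=\sqrt{E'}$.

Consider a right-moving Dirac particle in one dimension, with rest energy $E_0>0$ and kinetic energy $E>0$. Its plane wave of unit flux has spinor proportional to $(z^{-1/2},z^{1/2})$, where now $z^2=\zeta(E)\equiv E/(E+2E_0)$. The current is proportional to $\Psi^\dagger\sigma_x\Psi$. Hence Eq. (31) holds with this $z$, and with $F_K$ defined from $f$ as before.

Put $f(E)=\zeta'(E)^{1/2}f^\flat(\zeta(E))$ and use the identity

$$\zeta(E)-\zeta(E')=(E-E')\,[\zeta'(E)\zeta'(E')]^{1/2}.$$

Equation (31) becomes the nonrelativistic expression for the normalised amplitude $f^\flat$. Therefore Eq. (18) holds for the Dirac particle as well.

Conversely, let a clock $G$ approximate the Dirac $F_J$ or $F_B$ within $\delta$, for all these states and all times. The clock $D_v^\dagger G(e^vt)D_v$ does the same for rest energy $e^vE_0$. As $v\to\infty$, Eq. (31) shows that the target tends to its nonrelativistic value for each smooth state, uniformly in $t$. Take a subsequence of these clocks which converges weakly at all rational times, and extend the limit to all times by limits from the right. By continuity of the target, this is a nonrelativistic clock with error at most $\delta$. So *the least error over all such Dirac states and all times is also $\delta_0$*.

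**Numerical estimates for the error.**—The states which approach $\delta_0$ span many orders of magnitude in energy. For a narrow band the error is much smaller. In the variable $y=\ln E$, the nonrelativistic kernel in Eq. (31) has modulus

$$\frac{\tanh(|y-y'|/8)}{8\pi\cosh[(y-y')/4]}\le\frac{|y-y'|}{64\pi}.$$

If the wave numbers lie in $[k_1,k_2]$, the Hilbert-Schmidt norm gives

$$\sup_t|F_K-F_B|\le\sup_t|F_K-F_J|\le\frac{\ln^2(k_2/k_1)}{16\sqrt6\,\pi}. \tag{32}$$

This justifies the use of the current in Eq. (1) for nearly monochromatic beams, at the level of cumulative probabilities.

An error of a few percent is already unavoidable for an exponential energy distribution. Take $\nu=1/2$ in Eq. (24) and put $t=\tan\vartheta$. Equations (25) and (26) give

$$\Pi_K\,dt\propto e^{-2r\vartheta}d\vartheta,\qquad J\,dt\propto e^{-2r\vartheta}\cos(\vartheta/2-\gamma_{1/2})\,d\vartheta,$$

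where $\gamma_{1/2}=-\gamma_0-\arctan4r$. The first expression gives $F_K(0)=1/(1+e^{-\pi r})$. The second has a primitive proportional to $e^{-2r\vartheta}\sin(\vartheta/2+\gamma_0)$.

Choose $e^{\pi r}=3$. Then $|\gamma_{1/2}|<\pi/4$, so there is no backflow, and

$$F_K(0)=\frac34,\qquad F_J(0)=\frac{81-12\sqrt2}{82}=0.7808\ldots \tag{33}$$

Reversing $r$ replaces each value by its complement.

Apply steps (i) and (ii) to the time translates and dilates of these two states. As a function of $r$, the expectation value of $A$ obeys Eq. (22) with $q$ replaced by $\partial_rF_K(0)=\frac\pi4\,\mathrm{sech}^2(\pi r/2)$. As in Eq. (23), its values at $\pm r$ differ by at most $2F_K(0)-1$. Every clock therefore has worst-case error at least $F_J(0)-F_K(0)>0.03$ on this family.

Table 1. Least worst-case error in the cumulative arrival probability. All entries follow from the closed expressions above.

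| States | Target | Least error |
|---|---|---|
| wave numbers within a factor of 2 | $F_J$ or $F_B$ | $<0.004$ |
| family of Eq. (33) | $F_J=F_B$ | $>0.03$ |
| class $\mathcal C$ | $F_J=F_B$ | $\delta_0=0.15014\ldots$ |
| all right-moving states | $F_J$ or $F_B$ | $\delta_0$ |
| all smooth states | normalised $\lvert\mathbf J\rvert$ | $1/2$ |

**Summary and Outlook.**—The clock relation postulated in Ref. [4] holds for every right-moving packet and every field strength, in the limit of a long compensated fringe. The Pauli equation fixes the distribution which enters it, and this is Kijowski's distribution. It reproduces the current and the Bohmian first arrivals to within $\delta_0$ in cumulative probability, and no clock does better. The impossibility theorem of Ref. [9] is thereby sharpened to an exact constant. Excluding backflow does not reduce this constant at all.

The lower bound concerns devices which yield a probability distribution of times for every input. It does not forbid reconstructing the signed current from position measurements made at different times on separate ensembles. Nor does it cover Bohmian first arrivals in three dimensions, where trajectories are not ordered. It remains open to find the exact least error for a prescribed band of momenta, and the shortest fringe which achieves a given accuracy.
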